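\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}_{\Delta}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Round}{\textsc{Round}}
\newcommand{\Sparsify}{\textsc{Sparsify}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Maximally Matching $\Delta$-ary Trees with $O(\log\log n)$ Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{titlepage}
\maketitle
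\thispagestyle{empty}
\begin{abstract}
We show that maximal matching on $n$-vertex $\Delta$-ary trees has locality $O(\log\log n)$ in the bounded-dependence model, and hence in the non-signaling model, for every $\Delta$. On the same trees, Khoury and Schild [FOCS 2025] proved that randomized distributed algorithms need $\Omega(\sqrt{\log n})$ rounds. Thus their lower bound, unlike that of Kuhn, Moscibroda, and Wattenhofer, does not extend to the two models through which most lower bounds for distributed quantum algorithms are proved, and the gap is exponential.

The main ingredient is an almost lossless rounding of fractional matchings in forests which has locality $4$. On the $\Delta$-regular tree it leaves a vertex unmatched with probability $O(\Delta^{-1/7})$, which classically takes $\Omega(\log\Delta)$ rounds. We obtain it from an explicit signed measure whose independence properties follow from an integration by parts, and which becomes positive once its hidden variables are integrated out.
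\end{abstract}
\end{titlepage}

\section{Introduction}\label{sec:intro}
A \emph{matching} in a graph $G$ is a set of pairwise disjoint edges, and it is \emph{maximal} if every edge of $G$ has a matched endpoint. Following \cite{KS25}, a \emph{$\Delta$-ary tree} is a finite tree in which every vertex that is not a leaf has degree $\Delta$. We write $\TT$ for the infinite $\Delta$-regular tree. This paper asks how far correlations must reach in a random maximal matching of a $\Delta$-ary tree, if the law of the matching in each region may depend only on the nearby part of the tree.

\subsection{Maximal matching: classically and causally}
In the LOCAL model \cite{Lin92}, the vertices of an $n$-vertex graph of maximum degree $\Delta$ exchange messages with their neighbors in synchronous rounds. Barenboim, Elkin, Pettie, and Schneider \cite{BEPS16} showed that a maximal matching can be found with high probability in $O(\log\Delta)+\mathrm{poly}(\log\log n)$ rounds, and in $O(\sqrt{\log n})$ rounds on trees. For two decades, the best randomized lower bound in terms of $n$ was the $\Omega(\sqrt{\log n/\log\log n})$ bound of Kuhn, Moscibroda, and Wattenhofer \cite{KMW16}, whose instances have widely varying degrees. For regular instances, round elimination gave $\Omega(\min\{\Delta,\log\log n/\log\log\log n\})$ \cite{BBH21}.

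Recently, Khoury and Schild \cite{KS25} introduced round elimination via self-reduction. They proved that an $r$-round matching algorithm on $\TT$ leaves each vertex unmatched with probability at least $2^{-O(r)}$, however large $\Delta$ is. They deduced that maximal matching needs $\Omega(\sqrt{\log n})$ rounds on regular graphs and on $\Delta$-ary trees, for a suitable $\Delta=\Delta(n)$. The randomized complexity on $\Delta$-ary trees is therefore $\Theta(\sqrt{\log n})$. Related bounds for approximate matching appear in \cite{KPSW25}, and Balliu, d'Amore, and Olivetti \cite{BdO26} have extended the method to a large class of problems.\\

Much less is known when the vertices can exchange qubits. Most lower bounds for that model are proved in one of two stronger models, which retain only causality. In the \emph{non-signaling} model \cite{GKM09,AF14}, the joint law of the outputs in a set of vertices must be determined by the input near that set. In the \emph{bounded-dependence} model \cite{ACD25}, the outputs in distant sets must also be independent. The bound of \cite{KMW16} holds in both models \cite{BCC25}, and, as Flin, Li, and Suomela \cite{FLS26} point out, it remains the only quantum lower bound for maximal matching.

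Not every classical lower bound survives in this way. The finitely dependent colorings of Holroyd and Liggett \cite{HL16} remove the $\log^* n$ cost of symmetry breaking \cite{ACD25}, and so do quantum algorithms \cite{FLS26}. This gives maximal matchings with locality $O(\Delta)$, but it is of no help at the large degrees used in \cite{KS25}. Larger separations are known for problems designed for the purpose \cite{BBC25}. This leaves the question of whether the Khoury--Schild bound is, like that of \cite{KMW16}, a consequence of causality alone. To our knowledge, the best upper bound in terms of $n$ for $\Delta$-ary trees was the classical $O(\sqrt{\log n})$, even in the non-signaling model.

\subsection{Our results}
We answer this question in the negative for trees. A \emph{rule of locality $r$} is a solution in the bounded-dependence model; the definition is recalled in Section~\ref{sec:rules}.

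\begin{theorem}\label{thm:main}
For all $n$ and $\Delta$, there is a rule of locality $O(\log\log n)$ on the class of $n$-vertex $\Delta$-ary trees whose output is a maximal matching with probability at least $1-1/n$. The implied constant is absolute.
\end{theorem}

The proof rests on a rounding theorem. A \emph{fractional matching} is a family of edge weights $x_e\ge0$ such that $x(v):=\sum_{e\ni v}x_e\le1$ for every vertex $v$.

\begin{theorem}\label{thm:round}
For every $\delta>0$, there is a rule $\Round$ of locality $4$ with the following property. Given a locally finite forest and a fractional matching $x$ with $x_e\le\delta$ for all $e$, it outputs a matching $M$ such that, for every edge $e$,
\[(1-60\delta^{1/7})\,x_e\le\PP[e\in M]\le x_e.\]
\end{theorem}

Taking $x_e=1/\Delta$ gives an automorphism-invariant $8$-dependent matching of $\TT$ in which a vertex is unmatched with probability at most $60\Delta^{-1/7}$. So the bound $2^{-O(r)}$ of \cite{KS25} already fails at $r=4$. A power of $\Delta$ is the correct order of magnitude.

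\begin{proposition}\label{prop:lower}
Let $\Delta\ge2$. A rule of locality $r$ which outputs a matching of $\TT$ leaves each vertex unmatched with probability at least $\Delta^{-2r-1}/4$.
\end{proposition}

\begin{remark}
Our rules are probability distributions, and we do not claim that a quantum algorithm can sample them. They are also defined only on forests. A rule on trees, unlike an algorithm, does not automatically extend to graphs of large girth, so the case of regular graphs with cycles remains open (see Section~\ref{sec:conclusion}). Our results do show that a quantum version of \cite{KS25} would have to use more than causality and independence on trees. We have not optimized the exponent $1/7$.
\end{remark}

\subsection{Organization}
Section~\ref{sec:rules} defines the model and reduces Theorem~\ref{thm:main} to the construction of a rule on $\TT$, which we call $\Sparsify$. Section~\ref{sec:overview} describes $\Round$ and $\Sparsify$ and explains the ideas behind them. We analyze $\Round$ in Section~\ref{sec:round} and $\Sparsify$ in Section~\ref{sec:sparsify}. Section~\ref{sec:conclusion} lists some open problems, and Appendix~\ref{app:lower} proves Proposition~\ref{prop:lower}.

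\section{Bounded dependence and the infinite tree}\label{sec:rules}
\subsection{Rules}
All forests are countable and locally finite, and their vertices and edges may carry labels. A \emph{rule} on a class of labeled forests assigns to each forest in the class a joint distribution of outputs, one for each vertex. Each output lies in a finite set and may name an incident edge. A matching is encoded by letting each vertex name its matching edge, if it has one. Rules may depend on global parameters such as $n$, $\Delta$, and $\delta$.

For a set $S$ of vertices of $F$, let $B_r^F(S)$ be the labeled subforest formed by the paths of length at most $r$ that start in $S$. A rule has \emph{locality $r$} if the following hold for all finite sets of vertices.
\begin{enumerate}[(L1)]
\item Every isomorphism $B_r^F(S)\to B_r^{F'}(S')$ which maps $S$ onto $S'$ carries the law of the outputs on $S$ to the law of the outputs on $S'$.
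\item The outputs on two sets at distance greater than $2r$ are independent.
\end{enumerate}
Up to an additive constant in $r$, this is the bounded-dependence model of \cite{ACD25}, and (L1) alone is the non-signaling model. An $r$-round randomized LOCAL algorithm, with its identifiers viewed as labels, is a rule of locality $r+O(1)$. The rules that we construct do not look at identifiers. By (L1), a rule on $\TT$ is invariant under automorphisms.

Rules can be composed, as observed in \cite{ACD25}.

\begin{lemma}\label{lem:compose}
Apply a rule of locality $r$, add its outputs to the labels, and then apply a rule of locality $s$. The result is a rule of locality $r+s$.
\end{lemma}
\begin{proof}
Given the first outputs, the law of the second outputs on $S$ is determined by $B_s(S)$ and the first outputs on it. The law of the latter is determined by $B_{r+s}(S)$, which gives (L1). If $S_1$ and $S_2$ are at distance greater than $2(r+s)$, then the second outputs on $S_1$ and $S_2$ are conditionally independent, and the first outputs on $B_s(S_1)$ and $B_s(S_2)$ are independent. This gives (L2).
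\end{proof}

\subsection{Reduction to the infinite tree}
We use one classical result. It combines the shattering algorithm of \cite{BEPS16} (see also \cite[Section~6.3]{GHMN26}), which leaves components of size $\mathrm{poly}(\log n)$, with the deterministic algorithm for forests in \cite{BE10}.

\begin{theorem}[\cite{BEPS16,BE10}]\label{thm:classical}
On forests with at most $n$ vertices and maximum degree at most $D$, a randomized LOCAL algorithm finds a maximal matching in $O(\log D+\log\log n)$ rounds with probability at least $1-n^{-2}$.
\end{theorem}

From now on we assume, as we may, that $n$ exceeds a large absolute constant, and we set $K=(\ln n)^{28}$. The next statement is proved in Section~\ref{sec:sparsify}.

\begin{proposition}\label{prop:sparsify}
Let $K<\Delta\le n$. There is a rule $\Sparsify$ on $\TT$, of locality $O(\log\log\Delta)$, which outputs a matching such that any given vertex has at most $2K$ unmatched neighbors with probability at least $1-n^{-3}$.
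\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:sparsify}]
If $\Delta\le K$, apply Theorem~\ref{thm:classical}. Otherwise, embed the input tree $H$ in $\TT$, apply $\Sparsify$, and keep the matching edges which lie in $H$.

Let $r\ge1$ be the locality of $\Sparsify$. We claim that we have defined a rule of locality $r$. The embedding preserves distances, so (L2) holds. Parts of $S$ in different components of $B_r^H(S)$ are at distance greater than $2r$, so by (L2) it suffices to check (L1) when $B_r^H(S)$ is connected. An isomorphism between finite subtrees of $\TT$ extends to an automorphism of $\TT$, so (L1) follows from the invariance of $\Sparsify$.

Next, every unmatched non-leaf vertex of $H$ which is adjacent to a leaf matches itself to a random such leaf. After this, an edge with two unmatched endpoints joins two non-leaves. All $\TT$-edges at a non-leaf lie in $H$, so both endpoints were left unmatched by $\Sparsify$. With probability at least $1-n^{-2}$, these edges therefore form a forest of maximum degree at most $2K$. We run the algorithm of Theorem~\ref{thm:classical} on this forest with $D=2K$. The total failure probability is at most $2n^{-2}$, and the total locality is $O(\log\log n)$ by Lemma~\ref{lem:compose}.
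\end{proof}

\section{Overview of \texorpdfstring{$\Round$ and $\Sparsify$}{Round and Sparsify}}\label{sec:overview}
\subsection{Notation}\label{sub:notation}
We first define $\Round$ on a finite forest $F$ with a given bipartition into \emph{left} vertices $L$ and \emph{right} vertices $R$. Both restrictions are removed in Section~\ref{sub:general}. Edges of weight zero are deleted. We write $N(v)$ for the neighborhood of $v$, and $N(S)=\bigcup_{v\in S}N(v)$. Set
\[\eta=(100\delta)^{1/7},\qquad \tau=1/\eta,\qquad \sigma=\eta^{3/2},\]
and assume that $\eta\le1/20$. With $\xi$ a standard Gaussian random variable, define
\[g(y)=1-\int_0^y\PP[z\le1-2\eta+\sigma\xi]\,dz\quad(y\in\RR),\qquad g_k=(-1)^kg^{(k)}.\]
Thus $g=g_0$ is a smoothed version of $\max\{1-y,2\eta\}$. It has the following properties.
\begin{enumerate}[(G1)]
\item $g(0)=1$, $0<g_1\le1$, and $g_2$ is the Gaussian density with mean $1-2\eta$ and variance $\sigma^2$. In particular, $g$ is convex, and $g_1$ is decreasing and $(1/\sigma)$-Lipschitz.
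\item $g\ge\eta$ on $\RR$. Indeed, $g$ decreases to $1-\EE(1-2\eta+\sigma\xi)_+\ge2\eta-\sigma$.
\item $g_1(y)\ge1-\eta$ for $y\le1-3\eta$. Indeed, $\PP[\sigma\xi\le-\eta]\le\sigma^2/\eta^2=\eta$.
\end{enumerate}

\subsection{Our construction of \texorpdfstring{$\Round$}{Round}}\label{sub:construction}
The \emph{state} of a left vertex $v$ consists of a time $t_v\in[0,\tau]$ and a pointer $a_v\in N(v)\cup\{\bot\}$. Put
\[h_v=1+7\eta-x(v)\ge7\eta.\]
Let $\nu_v$ be the probability measure on $[0,\tau]$ with density $h_ve^{-h_vt}$ and an additional atom of mass $e^{-h_v\tau}$ at $\tau$. Let $m_v$ be the measure on the states of $v$ which equals $\nu_v$ on $\{a_v=\bot\}$, and equals $x_{uv}e^{-h_vt}\,dt$ on $\{a_v=u\}$.

Given states for the vertices of a set $S\subseteq L$, each right vertex $u$ has a \emph{load} and a \emph{count},
\[\ell_u=\sum_{v\in S\cap N(u)}x_{uv}t_v,\qquad k_u=|\{v\in S:a_v=u\}|.\]
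We define a finite signed measure on the states of $S$ by
\begin{equation}\label{eq:mu}
d\mu_S=\prod_{u\in R}g_{k_u}(\ell_u)\prod_{v\in S}dm_v.
\end{equation}
The states of $L$ determine the matching
\[M=\{uv:\ u\in R\text{ and }v\text{ is the only vertex that points to }u\}.\]
The law of the output of $\Round$ is the image of $\mu_L$ under this map. We will show that this image is a probability measure.

\subsection{Our construction of \texorpdfstring{$\Sparsify$}{Sparsify}}\label{sub:layers}
Let $D_1=\Delta$ and $D_{j+1}=D_j^{13/14}$, and let $J$ be the first index with $D_J\le K$. Then $J=O(\log\log\Delta)$, and $D_j\ge(\ln n)^{26}$ for all $j\le J$. Put $\lambda_j=D_j/\Delta$ for $2\le j\le J$, and $\lambda_1=1-\sum_{j\ge2}\lambda_j\ge1/2$. Each vertex of $\TT$ independently joins the \emph{layer} $V_j$ with probability $\lambda_j$. Starting from the empty matching, we perform the following two steps for $j=1,\dots,J-1$.
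\begin{itemize}
\item Rounding step. Let $A_j$ be the set of currently unmatched vertices of $V_j$, and let $d_j(v)=|N(v)\cap A_j|$. Apply $\Round$, with $\delta=2/D_j$, to the forest induced by $A_j$ and the fractional matching
\[x_{uv}=1/\max\{d_j(u),d_j(v),D_j/2\}.\]
Add the resulting edges to the matching, and let $U_j$ be the set of vertices of $V_j$ which remain unmatched.
\item Absorbing step. Each vertex of $V_{j+1}$ with a neighbor in $U_j$ makes an offer to a uniformly random such neighbor. Each vertex of $U_j$ which receives an offer accepts a uniformly random one, and the corresponding edge is added to the matching.
\end{itemize}
Given Theorem~\ref{thm:round}, each step has constant locality. By Lemma~\ref{lem:compose}, $\Sparsify$ has locality $O(\log\log\Delta)$.

\subsection{Key ideas}
This subsection is informal and is not used in the proofs.

\subsubsection{A greedy process which forgets its order}
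Give each right vertex a uniformly random threshold in $[0,1]$. Let the left vertices take turns. In its turn, $v$ adds load to each neighbor $u$ at rate $x_{uv}$ until some threshold is crossed, and it is matched to the owner of that threshold. As long as no load reaches $1$, the density of an outcome is the product of the weights of the matching edges and of the factors $1-\ell_u$ over the unmatched right vertices. This expression does not involve the order of the turns. If it were always valid, any set of vertices could be moved to the front of the order, and (L1) and (L2) would follow.

This is \eqref{eq:mu} with $g(y)=1-y$, except that in \eqref{eq:mu} a vertex also gives up at rate $h_v$. Giving up keeps typical loads slightly below $1$. Large loads are then rare, but they cannot be ignored, because (L1) and (L2) must hold exactly.

\subsubsection{Giving up positivity, and recovering it}
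The identity behind (L1) and (L2) holds for every smooth $g$ with $g(0)=1$, so we are free to bend $1-y$ before it becomes negative. For \eqref{eq:mu} to be positive at all degrees, however, $g$ would have to be completely monotone, as in the theory of Archimedean copulas \cite{Kim74}. Such a function is a mixture of exponentials, and is far from $1-y$.

We therefore let $\mu_L$ be signed, and ask only that the law of $M$ be positive. Summing over the unsuccessful pointers to a right vertex produces, up to a small error, a Taylor series which shifts the argument of $g$. Positivity then follows from the convexity of $g$. The plan of writing down a signed measure with the right independence, and then proving positivity by induction, goes back to Shearer \cite{She85}; see also \cite{SS05}.

\subsubsection{Iterating without accumulating error}
One application of $\Round$ reduces degrees from $D$ to about $D^{6/7}$, but a second application needs the remaining forest to be almost regular. We follow the pattern of iterative absorption \cite{GKLO23}: we reserve a sequence of shrinking random layers in advance, and match the leftover vertices of each layer into the next. In a tree, the two sides of an edge that has not yet been used evolve independently. The degrees that we need are therefore exactly binomial.

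\section{Analysis of \texorpdfstring{$\Round$}{Round}}\label{sec:round}
Until Section~\ref{sub:general}, we work in the setting of Section~\ref{sub:notation}.

\subsection{Consistency and independence}
\begin{lemma}\label{lem:consistent}
For $S'\subseteq S\subseteq L$, the marginal of $\mu_S$ on the states of $S'$ is $\mu_{S'}$. In particular, $\mu_S$ has total mass $1$. Moreover, if $S_1,S_2\subseteq L$ are disjoint and have no common neighbor, then $\mu_{S_1\cup S_2}=\mu_{S_1}\otimes\mu_{S_2}$.
\end{lemma}
\begin{proof}
For the first claim, it suffices to take $S=S'\cup\{v\}$. Fix the states of $S'$, let $\ell_u$ and $k_u$ be the loads and counts that they produce, and put
\[\Psi(t)=\prod_{u\in N(v)}g_{k_u}(\ell_u+x_{uv}t).\]
If $v$ points to $u$, then $g_{k_u}$ is replaced by $g_{k_u+1}=-g_{k_u}'$, and $m_v$ contributes a factor $x_{uv}$. By the product rule, these terms sum to $-\Psi'(t)e^{-h_vt}\,dt$. Hence integrating the factors indexed by $N(v)$ over the state of $v$ gives
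\[e^{-h_v\tau}\Psi(\tau)+\int_0^\tau\big(h_v\Psi(t)-\Psi'(t)\big)e^{-h_vt}\,dt=\Psi(0),\]
as required. The other two claims hold because a right vertex with no neighbor in $S$ contributes the factor $g(0)=1$ to \eqref{eq:mu}.
\end{proof}

\subsection{Positivity}
We begin with the estimate for a single unmatched right vertex.

\begin{lemma}\label{lem:vertex}
Let $I$ be a finite set, and let $x_i\in[0,\delta]$, for $i\in I$, satisfy $\sum_ix_i\le1$. For each $i$, let $\alpha_i$ be a probability measure on $[0,\tau]$, and let $\beta_i$ be a nonnegative measure on $[0,\tau]$ of mass $b_i\le x_i\tau$. Fix $s\in\RR$. For $P\subseteq I$ and a smooth function $f$, put
\[Z_P(f)=(-1)^{|P|}\int f^{(|P|)}\Big(s+\sum_{i\in I}x_it_i\Big)\prod_{i\in P}d\beta_i(t_i)\prod_{i\notin P}d\alpha_i(t_i).\]
Then $p=\sum_{|P|\ne1}Z_P(g)$ and $q=\sum_{P\ne\emptyset}Z_P(g_1)$ satisfy $p\ge\eta/2$ and $q\ge-\eta p$.
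\end{lemma}
\begin{proof}
Let
\[Y=s+\sum_ix_i\int t\,d\alpha_i(t),\qquad X=\sum_ib_i\in[0,\tau],\qquad E=\frac{16\delta\tau^2}{\sigma^2}=0.16\eta^2.\]
We first show that the linear functional $\Lambda(f)=\sum_{P\subseteq I}Z_P(f)-f(Y-X)$ satisfies
\begin{equation}\label{eq:shift}
|\Lambda(f)|\le E\qquad\text{for }f\in\{g,g_1\}.
\end{equation}
Directly from the definition, $\Lambda$ vanishes on affine functions. For $\omega\in\RR$ and $e_\omega(y)=e^{\ii\omega y}$, we have
\[\sum_PZ_P(e_\omega)=e^{\ii\omega s}\prod_iz_i,\qquad z_i=\int e^{\ii\omega x_it}\,d\alpha_i(t)-\ii\omega\int e^{\ii\omega x_it}\,d\beta_i(t).\]
Let $\theta_i=x_i\int t\,d\alpha_i-b_i$, so that $|\theta_i|\le x_i\tau$ and $s+\sum_i\theta_i=Y-X$. By Taylor's theorem,
\[|z_i-1-\ii\omega\theta_i|\le\tfrac32\omega^2x_i^2\tau^2,\qquad|e^{\ii\omega\theta_i}-1-\ii\omega\theta_i|\le\tfrac12\omega^2x_i^2\tau^2.\]
Thus $|z_ie^{-\ii\omega\theta_i}-1|\le2\omega^2x_i^2\tau^2$. Since $\sum_ix_i^2\le\delta$ and $2\delta\tau^2\le\sigma^2/4$, it follows that
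\begin{equation}\label{eq:fourier}
|\Lambda(e_\omega)|\le e^{2\omega^2\delta\tau^2}-1\le2\omega^2\delta\tau^2e^{\sigma^2\omega^2/4}\qquad\text{for all }\omega\in\RR.
\end{equation}
Let $f\in\{g,g_1\}$. By (G1) and Fourier inversion, $f''(y)=\int e_\omega(y)\kappa(\omega)\,d\omega$ for a function $\kappa$ with $|\kappa(\omega)|\le(1+|\omega|)e^{-\sigma^2\omega^2/2}$. Therefore
\[f(y)=f(0)+f'(0)y-\int\frac{e_\omega(y)-1-\ii\omega y}{\omega^2}\,\kappa(\omega)\,d\omega.\]
The functional $\Lambda$ involves finitely many derivatives on a compact interval, so it may be moved inside the integral. By \eqref{eq:fourier},
\[|\Lambda(f)|\le2\delta\tau^2\int(1+|\omega|)e^{-\sigma^2\omega^2/4}\,d\omega=2\delta\tau^2\Big(\frac{2\sqrt\pi}{\sigma}+\frac4{\sigma^2}\Big)\le E,\]
which proves \eqref{eq:shift}.

Applying \eqref{eq:shift} with every $\beta_i$ replaced by zero gives
\begin{equation}\label{eq:empty}
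|Z_\emptyset(g_1)-g_1(Y)|\le E.
\end{equation}
If $b_i>0$, then $Z_{\{i\}}(g)/b_i$ is the value that $Z_\emptyset(g_1)$ takes when $\alpha_i$ is replaced by $\beta_i/b_i$. This replacement moves $Y$ by at most $\delta\tau$, and hence moves $g_1(Y)$ by at most $\delta\tau/\sigma\le E$. So \eqref{eq:empty} gives
\begin{equation}\label{eq:single}
\Big|\sum_iZ_{\{i\}}(g)-Xg_1(Y)\Big|\le2EX\le2E\tau.
\end{equation}
By \eqref{eq:shift}, \eqref{eq:single}, the convexity of $g$, and (G2),
\[p\ge g(Y-X)-Xg_1(Y)-3E\tau\ge g(Y)-0.48\eta\ge\eta/2.\]
Finally, by \eqref{eq:shift}, \eqref{eq:empty}, and the monotonicity of $g_1$,
\[q\ge g_1(Y-X)-g_1(Y)-2E\ge-0.32\eta^2\ge-\eta p.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:positive}
For every matching $M_0$ of $F$, we have $\mu_L(M=M_0)>0$.
\end{lemma}
\begin{proof}
In this proof, ``matched'' refers to $M_0$. The event $\{M=M_0\}$ is the intersection of one condition for each right vertex $u$. If $u$ is matched, the condition is that its partner points to $u$ and no other vertex does. If $u$ is unmatched, the condition is that $k_u\ne1$. Let $\psi_u$ be $g_{k_u}(\ell_u)$ times the indicator of this condition, so that
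\[\mu_L(M=M_0)=\int\prod_{u\in R}\psi_u\prod_{v\in L}dm_v.\]
This integral factors over the components of $F$, and an isolated left vertex contributes $1$. We may therefore assume that $F$ is a tree, rooted at a right vertex. We integrate from the leaves towards the root.

For a right vertex $u$, integrate the factors $\psi$ in the subtree of $u$ over the states in that subtree. The result depends on the parent of $u$ only through the amount $s$ that it adds to $\ell_u$, and through whether it points to $u$. Call the result $q_u(s)$ if the parent points to $u$, and $p_u(s)$ if it does not. We regard the root $u$ as having a parent to which it is not matched; the quantity that we want is then $p_u(0)$.

For a left vertex $v$ with parent $u$, do the same for the subtree of $v$, but leave $t_v$ unintegrated. This gives a signed measure $\beta_v$ on $[0,\tau]$ from the case $a_v=u$, and a signed measure $\alpha_v$ from the case $a_v\ne u$. With $w$ and $w'$ ranging over the children of $v$, and with $p_w$ and $q_w$ evaluated at $x_{wv}t$, these are
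\begin{equation}\label{eq:messages}
d\alpha_v=\prod_wp_w\,d\nu_v+\sum_wx_{wv}q_w\prod_{w'\ne w}p_{w'}\,e^{-h_vt}\,dt,\qquad d\beta_v=x_{uv}\prod_wp_w\,e^{-h_vt}\,dt.
\end{equation}
We prove the following two statements by induction from the leaves.
\begin{enumerate}[(a)]
\item If a right vertex $u$ is matched to its parent, then $p_u=0$ and $q_u>0$ everywhere. Otherwise, $p_u>0$ and $q_u\ge-\eta p_u$ everywhere.
\item For a left vertex $v$ with parent $u$, we have $0\le\beta_v\le x_{uv}\tau\,\alpha_v$ and $\alpha_v\ne0$. Moreover, $\beta_v\ne0$ unless $v$ is matched to one of its children.
\end{enumerate}

Consider first a left vertex $v$. If $v$ is matched to a child $w$, then $p_w=0$. Hence $\beta_v=0$, and only the term containing $q_w$ survives in $\alpha_v$; this term has a positive density. Otherwise, every $p_w$ is positive and $q_w\ge-\eta p_w$. Then $\beta_v$ has a positive density, and \eqref{eq:messages} gives
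\[d\alpha_v\ge(h_v-\eta)\prod_wp_w\,e^{-h_vt}\,dt\ge\frac{\eta}{x_{uv}}\,d\beta_v.\]
This proves (b).

Now consider a right vertex $u$, with children $v_i$ for $i\in I$. If $u$ is matched to its parent, then $p_u=0$, and $q_u$ is an integral of $g_1$ against $\prod_i\alpha_{v_i}$. This is positive by (b) and (G1). If $u$ is matched to a child $v_j$, then $q_u=0$, and $p_u$ is an integral of $g_1$ against $\beta_{v_j}\otimes\prod_{i\ne j}\alpha_{v_i}$. This is positive because $v_j$ is not matched to a child of its own.

Finally, suppose that $u$ is unmatched. For each $i$, divide both $\alpha_{v_i}$ and $\beta_{v_i}$ by the mass of $\alpha_{v_i}$. By (b), the resulting measures satisfy the hypotheses of Lemma~\ref{lem:vertex} with $x_i=x_{uv_i}$. Let $P$ be the set of children that point to $u$. If the parent does not point to $u$, the condition at $u$ is $|P|\ne1$ and the factor is $g_{|P|}$. If it does, the condition is $P\ne\emptyset$ and the factor is $g_{|P|+1}=(-1)^{|P|}g_1^{(|P|)}$. Thus $p_u(s)$ and $q_u(s)$ are the same positive multiple of the numbers $p$ and $q$ in Lemma~\ref{lem:vertex}. This proves (a), and (a) at the root proves the lemma.
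\end{proof}

By Lemmas~\ref{lem:consistent} and~\ref{lem:positive}, the law of $M$ under $\mu_L$ is a probability measure.

\subsection{Edge marginals}
\begin{lemma}\label{lem:marginal}
For every edge $e$, we have $(1-11\eta)x_e\le\PP[e\in M]\le x_e$.
\end{lemma}
\begin{proof}
Write $e=uv$ with $u\in R$. The event $\{e\in M\}$ depends only on the states of $N(u)$, so by Lemma~\ref{lem:consistent} we may compute with $\mu_{N(u)}$. Since $F$ is a forest, $u$ is the only common neighbor of two vertices of $N(u)$. For $w\in N(u)$, let
\[Q_w(t)=e^{-h_wt}\prod_{u'\in N(w)\setminus\{u\}}g(x_{u'w}t).\]
Summing $m_w$ times the factors indexed by $N(w)\setminus\{u\}$ over all pointers $a_w\ne u$ gives the density $-Q_w'$ on $[0,\tau]$, together with an atom of mass $Q_w(\tau)$ at $\tau$. This is the law of a random variable $t_w$ with $\PP[t_w>t]=Q_w(t)$ for $t<\tau$. Taking these variables to be independent, we obtain
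\begin{equation}\label{eq:edge}
\PP[e\in M]=x_e\int_0^\tau Q_v(t)\,\EE g_1(x_et+W)\,dt,\qquad W=\sum_{w\in N(u)\setminus\{v\}}x_{uw}t_w.
\end{equation}

For $0\le y\le\delta\tau$, properties (G1) and (G3) give
\[(1-y^2)e^{-y}\le1-y\le g(y)\le e^{-(1-\eta)y}.\]
Also, $h_w+x(w)=1+7\eta$ and $h_w+(1-\eta)(x(w)-\delta)\ge1+5\eta$. Since $\sum_{u'}x_{u'w}^2\tau^2\le\delta\tau^2\le\eta$, it follows that
\begin{equation}\label{eq:survival}
(1-\eta)e^{-(1+7\eta)t}\le Q_w(t)\le e^{-(1+5\eta)t}\qquad(0\le t\le\tau).
\end{equation}
As $g_1\le1$, the upper bound in the lemma follows from \eqref{eq:edge}.

For the lower bound, \eqref{eq:survival} gives $\EE t_w\le1/(1+5\eta)\le1-4\eta$ and $\EE t_w^2\le2$. Hence $\EE W\le1-4\eta$ and $\Var W\le2\delta$. Since $x_et\le\delta\tau\le\eta/2$, Chebyshev's inequality gives
\[\PP[x_et+W>1-3\eta]\le8\delta/\eta^2\le\eta.\]
By (G3), $\EE g_1(x_et+W)\ge(1-\eta)^2$. Substituting into \eqref{eq:edge} and using $e^{-\tau}\le\eta$, we conclude that
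\[\frac{\PP[e\in M]}{x_e}\ge(1-\eta)^3\,\frac{1-e^{-\tau}}{1+7\eta}\ge1-11\eta.\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:round}}\label{sub:general}
First let $F$ be a possibly infinite forest with a given bipartition. For a finite set $U\subseteq R$, the finite forest $B_2(U)$ has left vertex set $N(U)$ and contains all edges of $F$ at these vertices. Apply the construction to $B_2(U)$, and record the matching edges at $U$. These edges are a function of the states of $N(U)$. By Lemma~\ref{lem:consistent}, the resulting probability measures are consistent as $U$ grows, so they define a random matching of $F$.

The outputs on a finite set $S$ are determined by the matching edges at $U=R\cap(S\cup N(S))$, and $B_2(U)\subseteq B_3(S)$. Thus (L1) holds with $r=3$, and so does (L2), by the last part of Lemma~\ref{lem:consistent}. Since $20\eta\le40\delta^{1/7}$, Lemma~\ref{lem:marginal} shows that this rule satisfies
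\begin{equation}\label{eq:bipartite}
(1-40\delta^{1/7})x_e\le\PP[e\in M]\le x_e.
\end{equation}
If $\eta>1/20$, the empty matching satisfies \eqref{eq:bipartite}, so no restriction on $\delta$ is needed.

Now suppose that no bipartition is given. We may assume that $60\delta^{1/7}<1$. Put $\gamma=\delta^{1/3}$, so that $2\delta\le\gamma/2$. Place each vertex in $L$ or $R$ by an independent fair coin. Give each edge $e$ between $L$ and $R$ the weight $2(1-\gamma)x_e$, and give all other edges weight zero. Call a vertex \emph{overloaded} if its total weight exceeds $1$, and set the weights at all overloaded vertices to zero. The sides and the overloaded vertices are the output of a rule of locality $1$, and they determine a fractional matching $y$ with $y_e\le2\delta$.

Given that $e$ joins $L$ to $R$, the total weight at an endpoint of $e$ has mean at most $1-\gamma+2\delta\le1-\gamma/2$ and variance at most $\delta$. That endpoint is therefore overloaded with probability at most $4\delta/\gamma^2=4\gamma$. Hence $(1-9\gamma)x_e\le\EE y_e\le x_e$.

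Finally, apply the bipartite rule to $y$. The total locality is $4$ by Lemma~\ref{lem:compose}. The bounds on $\PP[e\in M]$ follow from \eqref{eq:bipartite}, because $40(2\delta)^{1/7}+9\gamma\le60\delta^{1/7}$.\qed

\section{Analysis of \texorpdfstring{$\Sparsify$}{Sparsify}}\label{sec:sparsify}
We use the notation of Section~\ref{sub:layers}. Call a quantity \emph{negligible} if it is at most $\exp(-c(\ln n)^2)$ for an absolute constant $c>0$. Since $\Delta,J\le n$ and $n$ is large, a union bound over the layers and the neighbors of a vertex preserves negligibility. The joint law of all the sets $V_j$, $A_j$, and $U_j$ and of the matching is invariant under the automorphisms of $\TT$. Throughout, $u$ and $v$ are adjacent vertices.

\subsection{The degrees are binomial}
\begin{lemma}\label{lem:binomial}
Let $j<J$, and let $(Z,i)$ be either $(A_j,j)$ or $(U_j,j+1)$. Given that $v\in V_i$, the number $|N(v)\cap Z|$ is binomial with parameters $\Delta$ and $\PP[u\in Z\mid v\in V_i]$.
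\end{lemma}
\begin{proof}
Say that the $k$th rounding step \emph{uses} the edges inside $V_k$, and that the $k$th absorbing step uses the edges between $V_k$ and $V_{k+1}$. Let $G$ be the spanning forest of the edges used up to the moment when $Z$ is defined. Given the layers, the steps up to this moment act independently on the components of $G$, with a law that depends only on the component and its layers. Note that $Z\subseteq V_j$, and that $G$ has no edge with one endpoint in $V_j$ and the other in $V_i$.

Suppose that $v\in V_i$. A neighbor of $v$ outside $V_j$ is not in $Z$. For a neighbor in $V_j$, the component of $G$ which contains it lies inside its own branch of $\TT-v$. Hence, given the layers, the $\Delta$ neighbors of $v$ belong to $Z$ independently, each with a probability determined by the layers in its own branch. The layers in different branches are independent and identically distributed, and the lemma follows.
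\end{proof}

To remove the conditioning, let $Z$ be any one of the sets $U_j$ and $V_j\setminus A_j$. By symmetry among the neighbors of $u$,
\[\Delta\,\PP[u\in Z,\ v\in V_i]=\EE\big[\mathbf 1_{u\in Z}\,|N(u)\cap V_i|\big]\le2\lambda_i\Delta\,\PP[u\in Z]+\Delta\,\PP\big[|N(u)\cap V_i|>2\lambda_i\Delta\big].\]
The last probability is negligible by the Chernoff bound. Dividing by $\lambda_i\ge1/\Delta$ gives
\begin{equation}\label{eq:decondition}
\Delta\,\PP[u\in Z\mid v\in V_i]\le2\Delta\,\PP[u\in Z]+1.
\end{equation}

\subsection{Few vertices survive a rounding step}
\begin{lemma}\label{lem:few}
For every $j<J$, we have $\Delta\,\PP[v\in U_j]\le70D_j^{6/7}$.
\end{lemma}
\begin{proof}
We use induction on $j$. Let $\bar d_j=\Delta\,\PP[u\in A_j\mid v\in V_j]$. We first show that $\bar d_j\ge D_j/2$. For $j=1$, this holds because $A_1=V_1$ and $\lambda_1\ge1/2$.

For $j\ge2$, let $\pi$ be the probability that $v\in U_{j-1}$ and $v$ accepts an offer from $u$. By invariance, $\pi$ is the same for all ordered pairs of adjacent vertices. Therefore
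\[\PP[u\in V_j\setminus A_j]=\Delta\pi\le\PP[v\in U_{j-1}].\]
By \eqref{eq:decondition}, the inductive hypothesis, and $D_j=D_{j-1}^{13/14}$,
\[\bar d_j\ge D_j-140D_{j-1}^{6/7}-1\ge D_j/2.\]

Put $\gamma=D_j^{-1/3}$, and call a vertex $w\in V_j$ \emph{atypical} if $|d_j(w)-\bar d_j|>\gamma\bar d_j$. By Lemma~\ref{lem:binomial} and the Chernoff bound, a given vertex is atypical with probability at most $2\exp(-D_j^{1/3}/6)$. So the probability that $v$ or one of its neighbors is atypical is negligible.

If $v\in A_j$ and none of these vertices is atypical, then the weights of the rounding step satisfy
\[x(v)\ge\frac{(1-\gamma)\bar d_j}{(1+\gamma)\bar d_j}\ge1-2\gamma.\]
In this case, by Theorem~\ref{thm:round}, the conditional probability that $v$ remains unmatched is at most $60(2/D_j)^{1/7}+2\gamma\le69D_j^{-1/7}$. Since $\PP[v\in A_j]\le\lambda_j\le D_j/\Delta$, the lemma follows.
\end{proof}

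\subsection{The absorbing steps succeed}
\begin{lemma}\label{lem:absorb}
For every $j<J$, the probability that $v$ lies in $U_j$ and receives no offer is negligible.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:binomial}, Lemma~\ref{lem:few}, and \eqref{eq:decondition}, the number of neighbors in $U_j$ of a vertex of $V_{j+1}$ is binomial with mean at most $150D_j^{6/7}$. By the Chernoff bound, the following therefore holds outside an event of negligible probability: $v$ has at least $D_{j+1}/2$ neighbors in $V_{j+1}$, and each of them has at most $300D_j^{6/7}$ neighbors in $U_j$.

Suppose that this holds and that $v\in U_j$. The offers are made independently, so $v$ receives none with probability at most
\[\exp\Big(-\frac{D_{j+1}}{600D_j^{6/7}}\Big)=\exp\big(-D_j^{1/14}/600\big)\le\exp\big(-(\ln n)^2/600\big),\]
where we used $D_j>K$.
\end{proof}

\subsection{Putting everything together}
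By Lemma~\ref{lem:absorb} and a union bound, outside an event of negligible probability, all neighbors of $v$ in $V_1\cup\dots\cup V_{J-1}$ are matched at the end of $\Sparsify$. The number of neighbors of $v$ in $V_J$ is binomial with mean $D_J\le K$, so it exceeds $2K$ with negligible probability. Negligible quantities are smaller than $n^{-3}$, and the locality was bounded in Section~\ref{sub:layers}. This proves Proposition~\ref{prop:sparsify}, and with it Theorem~\ref{thm:main}.

\section{Conclusion and Open Problems}\label{sec:conclusion}
The first question is whether Theorem~\ref{thm:round} holds for graphs with cycles. Lemma~\ref{lem:consistent} is valid for every bipartite graph, and the computation in Lemma~\ref{lem:marginal} needs only the absence of $4$-cycles. The missing piece is Lemma~\ref{lem:positive}, where we used that the children of a right vertex contribute a product measure.

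The second question is whether a quantum algorithm can match all but an $o_\Delta(1)$ fraction of the vertices of $\TT$ in a constant number of rounds. For coloring cycles, a finitely dependent distribution \cite{HL16} was eventually followed by a quantum algorithm \cite{FLS26}. A constant-round quantum algorithm with the guarantee of Theorem~\ref{thm:round} would give an exponential quantum advantage for maximal matching on $\Delta$-ary trees, since all our other steps are classical.

Finally, we do not know whether the bound in Theorem~\ref{thm:main} is optimal. Our argument also says nothing about small degrees, where it is open whether the $\Omega(\Delta)$ bound of \cite{BBH21} holds for bounded-error quantum algorithms \cite{FLS26}.

\appendix
\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}
\begin{proof}
By invariance, every vertex is unmatched with the same probability $p$, and every edge is in the matching with probability $(1-p)/\Delta$. We may assume that $p\le1/2$.

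Fix an edge $vw$. Let $S_{-1}=\{v\}$, and for $j\ge0$ let $S_j$ be the set of vertices at distance $j$ from $w$ and $j+1$ from $v$. Let $Y_j$ be the number of matching edges between $S_{j-1}$ and $S_j$, and let $W_j$ be the number of unmatched vertices in $S_j$. Then $Y_j+Y_{j+1}+W_j=|S_j|$. Since $0\le Y_0\le1$ and $W_j\ge0$,
\[|\Cov(Y_0,Y_j)+\Cov(Y_0,Y_{j+1})|=|\Cov(Y_0,W_j)|\le\EE W_j\le p\Delta^j.\]
The variable $Y_0$ is determined by the output at $v$, and $Y_{2r}$ is determined by the outputs on $S_{2r}$. By (L2), $\Cov(Y_0,Y_{2r})=0$. Taking an alternating sum over $0\le j<2r$ therefore gives
\[\frac1{4\Delta}\le\frac{1-p}{\Delta}\Big(1-\frac{1-p}{\Delta}\Big)=\Var Y_0\le p\sum_{j<2r}\Delta^j\le p\Delta^{2r}.\qedhere\]
\end{proof}

\end{document}
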